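\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shJ}{\mathscr{J}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\foC}{\mathfrak{C}}
\newcommand{\foE}{\mathfrak{E}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\maxid}{\mathfrak{m}}
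\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Traces and Moret-Bailly families]{Traces and the non-liftability of Moret-Bailly families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D15, 14J32, 14K05, 14L15}

\begin{abstract}
We give a short proof for the theorem of R\"ossler and Schr\"oer that
higher-dimensional Moret-Bailly families do not projectively lift to characteristic zero.
The inseparable covering of degree $p$ that defines the family extends to every deformation,
and there its trace map must vanish, which forces $p=0$.
This also rules out formal liftings and liftings to Witt vectors of length two.
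\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Abelian varieties and K3 surfaces in characteristic $p>0$ lift to characteristic zero,
but other smooth projective schemes with trivial dualizing sheaf may fail to do so.
Hirokado \cite{Hirokado 1999} and Schr\"oer \cite{Schroeer 2004} found such threefolds at small primes,
and Achinger and Zdanowicz \cite{Achinger; Zdanowicz 2017} gave examples of higher dimension for all $p\geq 5$.

R\"ossler and Schr\"oer \cite{RS} obtained examples in every characteristic from a generalization of
Moret-Bailly's pencil of abelian surfaces \cite{Moret-Bailly 1981}.
Start with a superspecial abelian variety $A$ of dimension $g=n+1$, for instance a product of supersingular elliptic curves.
A subbundle $\O_{\PP^n}(-d)\subset\O_{\PP^n}^{\oplus g}$ with $d\geq 1$ determines a family $H\subset X=A\times\PP^n$
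of subgroup schemes isomorphic to $\alpha_p$, and the quotient $Y=X/H$ is called a \emph{Moret-Bailly family}.
Its dualizing sheaf is trivial for $d(p-1)=g$.
The main theorem of their paper states that $Y$ has no projective lifting to characteristic zero
if $n\geq 2$, $p\geq 3$ and $d(p-1)\leq g$ (\cite{RS}, Theorem A and Section 5).
Their proof determines the Betti numbers and the Albanese map of $Y$, lifts the zero section by means of the Hilbert scheme,
and then invokes Cao's theorem \cite{Cao 2019} on complex manifolds with nef anticanonical bundle,
or the Beauville--Bogomolov decomposition if $d(p-1)=g$. We are not aware of any other proof.

The purpose of this note is to replace all this by one obstruction group and one trace map.
The outcome is a stronger statement:

\begin{maintheorem}
{\rm (See Thm.\ \ref{rigid}.)}
Assume $n\geq 3$, or $n=2$ and $d\leq 2$. If $Y$ deforms over a local Artin ring $R$, then $p=0$ in $R$.
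\end{maintheorem}

This contains the theorem just quoted, whose hypotheses give $d=1$ when $n=2$.
In the stated range it also confirms the expectation, expressed in \cite{RS}, that $Y$ lifts neither formally to characteristic zero
nor to $W_2(k)$. There the former was shown for certain liftings that preserve the sign involution,
and the latter for $n\not\equiv 2$ modulo $4$ and large $p$ (loc.\ cit., Theorems 8.2 and 9.1).
In the terminology of Zdanowicz \cite{Zdanowicz 2021}, the scheme $Y$ is \emph{arithmetically rigid}.

The proof has two steps. The covering $X\ra Y$ extends to any deformation of $Y$, because
$H^1(X,\O_X(-pd))$ and $H^2(X,\O_X(-d))$ vanish. The trace map of the extended covering is zero, because
$H^0(X,\O_X(d-pd))$ vanishes. But the trace of $1$ is $p$.

We add two complements, neither of which is needed for Theorem A.
In the body of \cite{RS}, the main theorem appears without the condition $p\geq 3$ (loc.\ cit., Theorem 5.1).
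This admits exactly one case outside the above range, namely $(n,d,p)=(2,3,2)$.
A second short argument covers it, and in fact proves that theorem for all parameters at once:

\begin{maintheorem}
{\rm (See Thm.\ \ref{no projective}.)}
For all $n\geq 2$, $d\geq 1$ and $p>0$, the scheme $Y$ has no projective lifting to characteristic zero.
\end{maintheorem}

Finally, the condition $n\geq 2$ is a standing assumption in Section 5 of \cite{RS}, but is not repeated in the introduction there,
where the inequalities would also allow $(n,d,p)=(1,1,3)$. It cannot be omitted:

\begin{maintheorem}
{\rm (See Thm.\ \ref{pencil lifts}.)}
Let $n=d=1$ and $A=E\times E$, for a supersingular elliptic curve $E$ over an algebraically closed field.
Then the threefold $Y$ has a projective lifting to characteristic zero.
\end{maintheorem}

Several ideas are borrowed. Lifting a covering along with its base goes back to Serre \cite{Serre 1961}, in the \'etale case.
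The closest precursor of our first step is \cite{RS}, Proposition 5.2, where the same two cohomology groups, taken on $\PP^n$,
serve to lift the zero section. The second step was suggested by the classification of Tate and Oort \cite{Tate; Oort 1970},
in which a group scheme of order $p$ writes $p$ as a product of sections of $\shL^{\otimes(p-1)}$ and $\shL^{\otimes(1-p)}$.
The local description of the covering is standard, compare Ekedahl \cite{Ekedahl 1988}.
Theorem B combines Bott's obstruction for foliations \cite{Bott 1970} with the positive subsheaves of differential forms
that come with inseparable coverings, which are familiar from the work of Koll\'ar \cite{Kollar 1995}.
Theorem C is in the spirit of Lang's liftings of bielliptic surfaces \cite{Lang 1995}, and involves the group law
of Sekiguchi, Oort and Suwa \cite{SOS 1989}.

\medskip
Here is the plan of the paper:
Section \ref{Families} gives equations for the covering $X\ra Y$.
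Section \ref{Formal} contains the trace argument, and with it the proof of the main theorem is complete.
Theorems B and C are proved in Sections \ref{Projective} and \ref{Pencil}. No result from \cite{RS} is used.

%===========================================================
\section{Moret-Bailly families and their coverings}
\label{Families}

Let $k$ be a field of characteristic $p>0$, and $n,d\geq 1$ be integers.
Let $A$ be an abelian variety of dimension $g=n+1$ that is \emph{superspecial}. This means that the $p$-map on its Lie algebra is zero,
so that the Frobenius kernel $A[F]$ can be identified with $\alpha_p^{g}$.
Forms $Q_0,\ldots,Q_n$ of degree $d$ with no common zero on $\PP^n$ embed the total space of $\O_{\PP^n}(-d)$ into $\GG_a^g\times\PP^n$.
Write $H\subset A[F]\times\PP^n$ for the Frobenius kernel of this line bundle, and set
$$
X=A\times\PP^n\quadand Y=X/H.
$$
The quotient map $\epsilon:X\ra Y$ is an $H$-torsor, hence finite flat of degree $p$, and $Y$ is smooth and projective of dimension $2n+1$.
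Let $\varphi:Y\ra\PP^n$ be the projection, and denote the pullbacks of $\O_{\PP^n}(m)$ by $\O_X(m)$ and $\O_Y(m)$.
For each $m\geq 1$, the K\"unneth Formula and the cohomology of projective space give
\begin{equation}
\label{vanishing}
H^r(X,\O_X(-m))=0\qquad\text{if $r<n$ or $m\leq n$.}
\end{equation}

Cover $Y$ by affine open sets $U_i=\Spec(B_i)$ on which $\O_Y(d)$ has generators $\tau_i$, and write $\tau_i=u_{ij}\tau_j$.
Regarded as a linear form on $\O_Y(-d)$, the section $\tau_i$ identifies the pullback of $H$ to $U_i$ with $\alpha_p$.
By the sequence $0\ra\alpha_p\ra\GG_a\ra\GG_a\ra 0$, every $\alpha_p$-torsor over an affine scheme arises by extracting a $p$-th root. Thus
$$
\epsilon^{-1}(U_i)=\Spec B_i[t_i]/(t_i^p-b_i)
$$
for some $b_i\in B_i$, where a point $h$ of $H$ acts via $t_i\mapsto t_i+\tau_i(h)$.
The difference $c_{ij}=t_i-u_{ij}t_j$ is invariant, so it is a function on $U_i\cap U_j$, and we have
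\begin{equation}
\label{transition}
t_i=u_{ij}t_j+c_{ij}\quadand b_i=u_{ij}^pb_j+c_{ij}^p.
\end{equation}

\begin{proposition}
\label{cotangent}
The cotangent complex of $\epsilon:X\ra Y$ and the $\O_Y$-dual of $\epsilon_*\O_X$ are given by
$$
L_{X/Y}\simeq\O_X(pd)[1]\oplus\O_X(d)\quadand (\epsilon_*\O_X)^\vee\simeq\epsilon_*\O_X(d-pd).
$$
\end{proposition}

\proof
The first formula in \eqref{transition} glues the schemes $\Spec B_i[t_i]$ to a bundle of affine lines $P\ra Y$.
It contains $X$ as a Cartier divisor, whose ideal $\shI$ has the local generators $f_i=t_i^p-b_i$.
So $L_{X/Y}$ is the complex $\shI/\shI^2\ra\Omega^1_{P/Y}|X$, placed in degrees $-1$ and $0$.
Since $f_i=u_{ij}^pf_j$ and $\dd t_i=u_{ij}\dd t_j$, its terms are $\O_X(pd)$ and $\O_X(d)$.
The differential is zero because $\partial f_i/\partial t_i=0$.

Let $\rho_i$ be the linear form on $B_i[t_i]/(f_i)$ that takes the last coordinate in the basis $1,t_i,\ldots,t_i^{p-1}$.
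It freely generates the dual as a module over $B_i[t_i]/(f_i)$, because the $\rho_i(t_i^{r+s})$ with $0\leq r,s<p$ form a permutation matrix.
From \eqref{transition} we get $\rho_i=u_{ij}^{1-p}\rho_j$, which yields the second assertion.
\qed

%===========================================================
\section{Non-existence of formal liftings}
\label{Formal}

Let $R$ be a local Artin ring with residue field $k$. A \emph{deformation} of $Y$ over $R$ is a flat $R$-scheme $\foY$,
together with an identification $\foY\otimes_Rk=Y$.

\begin{theorem}
\label{rigid}
Assume $n\geq 3$, or $n=2$ and $d\leq 2$. If $Y$ has a deformation $\foY$ over $R$, then $p=0$ in $R$.
\end{theorem}

We use the basic obstruction theory for flat morphisms (\cite{Illusie 1971}, Chapter III, Section 2.1, or \cite{Illusie 2005}, Theorem 8.5.31):
If $S_0\subset S$ is a closed subscheme whose ideal $\shJ$ has square zero, then a flat morphism $f:Z_0\ra S_0$ extends to a flat morphism $Z\ra S$
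if and only if a certain class in $\Ext^2(L_{Z_0/S_0},f^*\shJ)$ vanishes.

\proof
We first extend $\epsilon:X\ra Y$ to a flat morphism $\foX\ra\foY$, by induction on the length of $R$. For $R=k$ there is nothing to do.
Otherwise choose an ideal $\ideala\subset R$ of length one, and a flat extension $\foX_0\ra\foY_0=\foY\otimes_RR/\ideala$.
The ideal of $\foY_0\subset\foY$ is isomorphic to $\O_Y$, so its pullback to $\foX_0$ is $\O_X$.
By flatness, the derived restriction of $L_{\foX_0/\foY_0}$ to $X$ is $L_{X/Y}$.
According to Proposition \ref{cotangent}, the obstruction therefore lies in
$$
\Ext^2(L_{X/Y},\O_X)=H^1(X,\O_X(-pd))\oplus H^2(X,\O_X(-d)).
$$
This group is zero by \eqref{vanishing}, which completes the induction.

The flat morphism $\foX\ra\foY$ is finite, since it is so modulo a nilpotent ideal. Hence the direct image $\shA$ of $\O_\foX$ is an
$\O_\foY$-algebra that is locally free of rank $p$. A composition series for $R$ induces a filtration on its dual $\shA^\vee$,
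with all subquotients isomorphic to $(\epsilon_*\O_X)^\vee=\epsilon_*\O_X(d-pd)$. These have no non-zero global sections by \eqref{vanishing},
so neither has $\shA^\vee$. In particular, the trace map $\Tr:\shA\ra\O_\foY$ vanishes, and
$$
p=\Tr(1)=0
$$
holds in $\O_\foY$. As $\foY$ is faithfully flat over $R$, it also holds in $R$.
\qed

\medskip
Now let $R$ be a local noetherian ring with residue field $k$ for which $\ZZ\ra R$ is injective.
A \emph{formal lifting to characteristic zero} is a compatible system of deformations over the rings $R/\maxid_R^r$, $r\geq 1$, for some such $R$.
A \emph{projective lifting to characteristic zero} is a flat projective $R$-scheme with closed fiber $Y$.

\begin{corollary}
\label{no formal}
Assume $n\geq 3$, or $n=2$ and $d\leq 2$. Then $Y$ has neither a formal nor a projective lifting to characteristic zero,
and for perfect $k$ it does not lift to $W_2(k)$. This applies in particular if $n\geq 2$, $p\geq 3$ and $d(p-1)\leq n+1$.
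\end{corollary}

\proof
A projective lifting induces a formal one, and the latter would give $p\in\bigcap_r\maxid_R^r=0$, by the theorem and Krull's Intersection Theorem.
Moreover, $p\neq 0$ in $W_2(k)$. Under the final hypotheses, $n=2$ implies $2d\leq 3$ and thus $d=1$.
\qed

%===========================================================
\section{Non-existence of projective liftings}
\label{Projective}

For $n=2$ and $d\geq 3$ the group $H^2(X,\O_X(-d))$ is non-zero, and we make no assertion on formal liftings.
Projective liftings can still be excluded, by extending a subbundle of the cotangent sheaf instead of the covering.
Throughout this section we merely assume $n\geq 2$.

\begin{theorem}
\label{no projective}
For all $d\geq 1$ and $p>0$, the scheme $Y$ has no projective lifting to characteristic zero.
\end{theorem}

Before giving the proof, we describe the subbundle.

\begin{lemma}
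\label{subbundle}
There is an invertible subsheaf $\shM\simeq\O_Y(pd)$ of $\Omega^1_Y$ whose quotient $\shF$ is locally free, with
$H^1(Y,\shM^\vee\otimes\shF)=0$ and $H^0(Y,\shM^\vee\otimes\Lambda^2\shF)=0$.
\end{lemma}

\proof
Over $U_i$, the sheaf $\Omega^1_X$ is the sum of $\epsilon^*\Omega^1_Y/\O_X\dd b_i$ and $\O_X\dd t_i$.
Since $X$ and $Y$ are smooth of the same dimension, the form $\dd b_i$ has no zeros.
By \eqref{transition} we have $\dd b_i=u_{ij}^p\dd b_j$. So these forms generate a subbundle $\shM\simeq\O_Y(pd)$, and there is an exact sequence
$$
0\lra\epsilon^*\shF\lra\Omega^1_X\lra\O_X(d)\lra 0.
$$
On the other hand, $\Omega^1_X=\O_X^{\oplus g}\oplus\pr_2^*\Omega^1_{\PP^n}$, and the Euler sequence gives
$$
0\lra\Omega^1_X\lra\O_X^{\oplus g}\oplus\O_X(-1)^{\oplus g}\lra\O_X\lra 0.
$$
With \eqref{vanishing} we see that $H^0(X,\Omega^r_X(-m))$ and $H^1(X,\Omega^1_X(-m))$ vanish for all $r\geq 0$ and $m\geq 1$.
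The first sequence now shows that the groups
$$
H^0(X,(\epsilon^*\Lambda^2\shF)(-pd)),\quad H^0(X,(\epsilon^*\shF)(d-pd))\quadand H^1(X,(\epsilon^*\shF)(-pd))
$$
are zero. The first of them contains $H^0(Y,\shM^\vee\otimes\Lambda^2\shF)$.
The relative differential embeds $\epsilon_*\O_X/\O_Y$ into $\epsilon_*\Omega^1_{X/Y}=\epsilon_*\O_X(d)$.
So the vanishing of the second group gives $H^0(Y,\shF(-pd)\otimes(\epsilon_*\O_X/\O_Y))=0$, and therefore $H^1(Y,\shF(-pd))$ injects into the third.
\qed

\medskip
\emph{Proof of Theorem \ref{no projective}.}
Suppose $\foY\ra\Spec(R)$ is a projective lifting to characteristic zero. This morphism is smooth, and we may assume that $R$ is complete.
The obstructions against extending the subbundle $\shM\subset\Omega^1_Y$ from one infinitesimal neighborhood of $Y$ to the next lie in
$H^1(Y,\shM^\vee\otimes\shF)\otimes_k\maxid_R^r/\maxid_R^{r+1}=0$.
By Grothendieck's Existence Theorem for coherent sheaves (\cite{EGA IIIa}, Theorem 5.1.4), it extends to a subbundle
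$\shM'\subset\Omega^1_{\foY/R}$, say with quotient $\shF'$.
The exterior derivative induces an $\O_\foY$-linear map $\shM'\ra\Lambda^2\shF'$.
By the lemma and the filtration argument in the proof of Theorem \ref{rigid}, this map is zero on all infinitesimal neighborhoods of $Y$,
and hence on the proper $R$-scheme $\foY$.

Thus generators $\omega_i$ for $\shM'$ on some affine open covering satisfy $\dd\omega_i=\eta_i\wedge\omega_i$ for certain $1$-forms $\eta_i$.
Differentiating the relation $\omega_i=v_{ij}\omega_j$ gives
$$
(\dd v_{ij}/v_{ij}-\eta_i+\eta_j)\wedge\omega_i=0.
$$
So the Chern class $c_1(\shM')=[\dd v_{ij}/v_{ij}]\in H^1(\foY,\Omega^1_{\foY/R})$ is represented by a cocycle with values in $\shM'$.
As this sheaf has rank one, $c_1(\shM')^2=0$ in $H^2(\foY,\Omega^2_{\foY/R})$. This is Bott's argument \cite{Bott 1970}.

Let $\shL$ be a relatively ample invertible sheaf on $\foY$. The intersection number $(\shM'^2\cdot\shL^{2n-1})$ is the same on all fibers.
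Since $p\in R$ is not nilpotent, some fiber has characteristic zero. There intersection numbers are computed by Chern classes in Hodge cohomology,
so our number is zero. On the closed fiber, however, it equals $(pd)^2$ times the $\shL$-degree of $\varphi^{-1}(\PP^{n-2})$,
for a linear subspace $\PP^{n-2}\subset\PP^n$. This is positive, contradiction.
\qed

%===========================================================
\section{A lifting for the pencil}
\label{Pencil}

It remains to see that the condition $n\geq 2$ is necessary.
Let $k$ be algebraically closed, $E$ be a supersingular elliptic curve, and $Y$ be the Moret-Bailly family formed with $A=E\times E$ and $n=d=1$.
Different choices for the linear forms $Q_0,Q_1$ only change the coordinates on $\PP^1$.

\begin{theorem}
\label{pencil lifts}
For every $p>0$, the threefold $Y$ has a projective lifting to characteristic zero.
\end{theorem}

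We start by lifting $E$ together with its Frobenius kernel.

\begin{lemma}
\label{subgroup}
There are a discrete valuation ring $R$ that is a finite extension of $W(k)$, an element $\lambda\in\maxid_R$ with $p\in\lambda^p\maxid_R$,
an elliptic curve $\foE$ over $R$ lifting $E$, a finite flat subgroup scheme $G\subset\foE$, and a function $a$ on $G$,
such that $1+\lambda a$ is a character of $G$, and $a$ induces an isomorphism $G\otimes_Rk\ra\alpha_p$.
\end{lemma}

\proof
Write $E=E'/E'[F]$ for some supersingular elliptic curve $E'$, and lift the latter to an elliptic curve $\foE'$ over $W(k)$.
Choose $R$ so that $\foE'(R)$ contains a point $s$ of order $p$. It specializes to the origin, hence has a parameter $\lambda\in\maxid_R$, $\lambda\neq 0$
in the formal group. The height is two, so $[p](T)=pTu(T)+T^{p^2}v(T)$ for some $u,v\in W(k)[[T]]$ with $u(0)=1$.
From $[p](\lambda)=0$ we get $p\in\lambda^{p^2-1}R\subset\lambda^p\maxid_R$.

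Let $N\subset\foE'_R$ be the closure of the subgroup generated by $s$. Then $\foE=\foE'_R/N$ lifts $E$,
and the kernel $G\subset\foE$ of the dual isogeny is Cartier dual to $N$.
So $s\in N(R)$ is a character of $G$, which is trivial modulo an ideal of $R$ if and only if this ideal contains $\lambda$.
It therefore has the form $1+\lambda a$, with $a\not\equiv 0$ modulo $\maxid_R$.
The comultiplication sends $a$ to $a\otimes 1+1\otimes a+\lambda a\otimes a$, so $a$ induces a non-zero homomorphism $G\otimes_Rk\ra\GG_a$.
Its source is local of order $p$, hence it is an isomorphism onto $\alpha_p$.
\qed

\medskip
\emph{Proof of Theorem \ref{pencil lifts}.}
Let $a_1,a_2$ be the two pullbacks of $a$ to $G^2$, and consider the linear substitution
$$
(x,y,z)\longmapsto\bigl((1+\lambda a_1)x,\ (1+\lambda a_2)y,\ z+a_1x+a_2y\bigr).
$$
It fixes $w=x+y-\lambda z$. After inverting $\lambda$, it is thus given by three characters in the coordinates $x,y,w$.
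Since $G$ is flat, it defines a linear action of $G^2$ on $\PP^2_R$. The characters are annihilated by $p$, so the form
$$
\Phi=\lambda^{-p}(x^p+y^p-w^p)
$$
is invariant. We have $w^p\equiv x^p+y^p-\lambda^pz^p$ modulo $p$, and $p\in\lambda^p\maxid_R$.
Hence $\Phi$ has coefficients in $R$, and reduces to $z^p$ modulo $\maxid_R$.
It defines an invariant flat family of curves $\foC\subset\PP^2_R$, with closed fiber $C:z^p=0$.
The action $\gamma\cdot(e,c)=(e-\gamma,\gamma c)$ of $G^2$ on $\foE^2\times\foC$ is free. The quotient
$$
\foY=(\foE^2\times\foC)/G^2
$$
is therefore flat and projective over $R$, with closed fiber $(A\times C)/A[F]$.

To identify this fiber, regard $\PP^2\smallsetminus\{(0:0:1)\}$ as the total space of $\O_{\PP^1}(1)$.
Then $C$ is its Frobenius kernel, and $A[F]=\alpha_p^2$ acts by the translations $z\mapsto z+a_1x+a_2y$.
Passing to Frobenius kernels in the sequence $0\ra\O_{\PP^1}(-1)\ra\O_{\PP^1}^{\oplus 2}\ra\O_{\PP^1}(1)\ra 0$, we obtain an equivariant
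identification $C=(A[F]\times\PP^1)/H$. Consequently $(A\times C)/A[F]=(A\times\PP^1)/H=Y$.
\qed

\medskip
Note that we have lifted only the total space, and over a ramified base.
There is thus no conflict with the fact that the pencil, as a family of abelian surfaces, does not lift to $W_2(k)$ (see Cheng \cite{Cheng 2026}).

%===========================================================
\begin{thebibliography}{99}

\bibitem{Achinger; Zdanowicz 2017}
P.\ Achinger, M.\ Zdanowicz:
Non-liftable Calabi--Yau varieties in characteristic $p\geq 5$.
Preprint, arXiv:1710.08202.

\bibitem{Bott 1970}
R.\ Bott:
On a topological obstruction to integrability.
Proc.\ Sympos.\ Pure Math.\ 16 (1970), 127--131.

\bibitem{Cao 2019}
J.\ Cao:
Albanese maps of projective manifolds with nef anticanonical bundles.
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 52 (2019), 1137--1154.

\bibitem{Cheng 2026}
H.\ Cheng:
Non-liftability of families of abelian varieties with small $l$-adic local system.
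Preprint, arXiv:2604.17059.

\bibitem{Ekedahl 1988}
T.\ Ekedahl:
Canonical models of surfaces of general type in positive characteristic.
Publ.\ Math.\ IH\'ES 67 (1988), 97--144.

\bibitem{EGA IIIa}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.
Publ.\ Math.\ IH\'ES 11 (1961).

\bibitem{Hirokado 1999}
M.\ Hirokado:
A non-liftable Calabi--Yau threefold in characteristic 3.
Tohoku Math.\ J.\ 51 (1999), 479--487.

\bibitem{Illusie 1971}
L.\ Illusie:
Complexe cotangent et d\'eformations I.
Lecture Notes in Math.\ 239. Springer, Berlin, 1971.

\bibitem{Illusie 2005}
L.\ Illusie:
Grothendieck's existence theorem in formal geometry.
In: Fundamental algebraic geometry, pp.\ 179--233. Amer.\ Math.\ Soc., Providence, RI, 2005.

\bibitem{Kollar 1995}
J.\ Koll\'ar:
Nonrational hypersurfaces.
J.\ Amer.\ Math.\ Soc.\ 8 (1995), 241--249.

\bibitem{Lang 1995}
W.\ Lang:
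Examples of liftings of surfaces and a problem in de Rham cohomology.
Compositio Math.\ 97 (1995), 157--160.

\bibitem{Moret-Bailly 1981}
L.\ Moret-Bailly:
Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$.
Ast\'erisque 86 (1981), 109--140.

\bibitem{RS}
D.\ R\"ossler, S.\ Schr\"oer:
Moret-Bailly families and non-liftable schemes.
arXiv:2006.16775, revised version of 29 June 2021.

\bibitem{Schroeer 2004}
S.\ Schr\"oer:
Some Calabi--Yau threefolds with obstructed deformations over the Witt vectors.
Compos.\ Math.\ 140 (2004), 1579--1592.

\bibitem{SOS 1989}
T.\ Sekiguchi, F.\ Oort, N.\ Suwa:
On the deformation of Artin--Schreier to Kummer.
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 22 (1989), 345--375.

\bibitem{Serre 1961}
J.-P.\ Serre:
Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero.
Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ 47 (1961), 108--109.

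\bibitem{Tate; Oort 1970}
J.\ Tate, F.\ Oort:
Group schemes of prime order.
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 3 (1970), 1--21.

\bibitem{Zdanowicz 2021}
M.\ Zdanowicz:
Arithmetically rigid schemes via deformation theory of equivariant vector bundles.
Math.\ Z.\ 297 (2021), 361--387.

\end{thebibliography}

\end{document}
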